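# Scaling limits of random unordered trees with prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the scaling limits of uniform unlabelled, unordered trees, rooted or not, with an arbitrary prescribed degree sequence whose number $k$ of branch vertices tends to infinity. The degrees act through a $q$-deformation, whose parameter is set by the number $m$ of vertices with one child. In the finite-dimensional sense, the limits are exactly the inhomogeneous continuum random trees and the $\mathbf p$-trees with exponential edge-lengths. We give a necessary and sufficient condition for the limit to be Brownian, and sufficient conditions for Gromov–Hausdorff–Prokhorov convergence.

The main application is a sharp threshold for universality. If $m=o(k^{3/2})$, the limit is the Brownian tree, whatever the degrees. This fails as soon as $m$ is of order $k^{3/2}$.

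## 1. Introduction and main results

This paper determines which continuum trees can arise from large trees counted up to isomorphism, when the number of vertices of each degree is fixed arbitrarily. We begin with an informal account.

Aldous [1] conjectured that uniform unordered trees converge to the Brownian continuum random tree. Marckert and Miermont [12] proved this for binary trees. Haas and Miermont [10] proved it for rooted trees with bounded or unrestricted degrees, by a coupling with Markov branching trees. Panagiotou and Stufler [13] allowed any fixed set of degrees, and Stufler [14] treated unrooted trees. All these laws are mixtures of uniform laws on trees with a given degree sequence, and in all of them the degrees have light tails.

For labelled or plane trees, prescribed degree sequences are well understood. Broutin and Marckert [6] obtained the Brownian limit under a second moment condition. Blanc-Renaudie [4] showed that the general limit is an inhomogeneous continuum random tree [2, 7]; see also [3]. A few large degrees are enough to destroy the Brownian limit.

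Unordered trees behave differently. Their leaves cannot be told apart, so a vertex of large degree gains nothing from its many children, and nearly all of them are leaves. Vertices with one child change this, because the lengths of the pendant paths can serve as labels. If these lengths are of order $\Lambda$, a vertex of degree $d$ behaves like a labelled vertex of degree about $\min(d,\Lambda)$. Varying $\Lambda$ gives a transition from a regime with only one possible limit to the full range of labelled limits.

As in [13], which builds on [5], we study the subtree fixed by a random automorphism. As in [10, Section 6.1], we exclude large pairs of identical subtrees. The generating function estimates used in these works concern a fixed model, and are not available for arbitrary degree sequences. We replace them with estimates that are uniform in the degrees. These use the representation of random partitions by independent geometric variables, as in Fristedt [9].

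**Notation.** Limits are taken along a sequence of degree sequences, whose index we omit. The letters $c,C$ denote positive constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

### 1.1. Discrete trees

We treat rooted trees ($\varepsilon=1$) and unrooted trees ($\varepsilon=2$) together. The *degree* of a vertex is its number of children if $\varepsilon=1$, and its number of neighbours minus one if $\varepsilon=2$. Vertices of degree $0$, $1$ and at least $2$ are called *leaves*, *unary vertices* and *branch vertices*.

Let $\mathbf n=(n_d,d\ge1)$ be a finitely supported sequence of nonnegative integers. Let $T$ be uniform among the isomorphism classes of trees having $n_d$ vertices of degree $d$ for every $d\geq1$. Put
$$m=n_1,\qquad k=\sum_{d\ge2}n_d,$$
and let $d_1\ge\dots\ge d_k\ge2$ be the degrees of the branch vertices. We assume throughout that $k\to\infty$.

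We view $T$ as an unpointed metric space with the graph distance and the uniform probability measure on its branch vertices. We do not use the measure on all vertices, since most leaves may be attached to a single vertex.

### 1.2. Limiting trees and topologies

Let $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. Take independent exponential variables $E_i$ with rates $\theta_i$. Given these, let $(Y_j,Z_j)$, with $Y_1<Y_2<\cdots$, be the points of a Poisson process on $\{0\le z\le y\}$ with intensity
$$dy\otimes\Big(\theta_0^2\,dz+\sum_{i\ge1}\theta_i\delta_{E_i}(dz)\Big).$$
Cut $\mathbb R_+$ at the $Y_j$, glue $(Y_j,Y_{j+1}]$ at $Z_j$, and take the completion. This is the *inhomogeneous continuum random tree* $\mathcal T_\theta$, with marked leaves $Y_1,Y_2,\dots$.

We call $\theta$ *proper* if $\theta_0>0$ or $\sum_i\theta_i=\infty$. In that case $\mathcal T_\theta$ carries a probability measure, the limit of the empirical measures of the $Y_j$. The choice $\theta_0=1$ gives the Brownian tree $\mathcal T_{\rm Br}$, which is $2\mathcal T_{1/2,\nu_2}$ in the notation of [10].

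Next let $p_1\ge p_2\ge\dots\geq0$, with $p_1>0$ and $\sum_i p_i\le1$. Draw independent letters $I_1,I_2,\dots$, each equal to $i$ with probability $p_i$, and otherwise equal to a fresh symbol. For $j\ge2$, join $I_j$ to $I_{j-1}$ if $I_j$ is new, and attach a new marked leaf to $I_{j-1}$ if it is not. This is the $\mathbf p$-tree of [7], with marked leaves added. Giving its edges independent standard exponential lengths defines $\mathcal T^{\mathbf p}$.

We say that random measured trees converge to one of these trees *in the finite-dimensional sense* if, for every $r$, the matrix of distances between $r$ independent random points converges in law to that of the first $r$ marked leaves. For $\mathcal T_{\rm Br}$ this is convergence in distribution for the Gromov–Prokhorov topology. We write GHP for the stronger Gromov–Hausdorff–Prokhorov topology.

### 1.3. Effective degrees

Let $\Lambda\ge1$ be the solution of
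$$\Lambda\sum_{v=1}^k\min(d_v,\Lambda)=k+m,$$
and put $D_v=\min(d_v,\Lambda)$ and $\|D\|^2=\sum_vD_v^2$.

Exact constants require a smooth version of this truncation. For $u\in[1/2,1)$, $x>0$ and an integer $r\ge0$, set
$$(u)_r=\prod_{j=1}^r(1-u^j),\qquad \varphi(r)=\sum_{f=0}^r\frac{x^f}{f!\,(u)_{r-f}},\qquad M(r)=\sum_{j=1}^r\frac{ju^j}{1-u^j}.$$
Let $\xi_r$ take the value $f$ with probability proportional to the $f$-th term of $\varphi(r)$, and put $\mu(r)=\mathbb E\xi_r$. When $m/k\to\infty$, we fix a solution $(u,x)$ of
$$\sum_v\mu(d_v)=k-\varepsilon,\qquad (k+1-\varepsilon)\frac u{1-u}+\sum_v\mathbb E M(d_v-\xi_{d_v})=m,\tag{1}$$
and define
$$L=\frac1{1-u},\qquad \mu_v=\mu(d_v),\qquad \sigma^2=\sum_v\mu(d_v)\mu(d_v-1).$$
Section 4.1 shows that a solution exists, that $\mu_1\ge\mu_2\ge\cdots$, and that
$$L\asymp\Lambda\to\infty,\qquad \mu_v\asymp\frac{kD_v}{\sum_wD_w},\qquad \sigma^2\asymp\sum_v\mu_v^2,\qquad \frac{Lk}\sigma\asymp\frac m{\|D\|}.\tag{2}$$
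In particular,
$$k\lesssim\sigma^2\lesssim k\mu_1,\qquad \mu_1\lesssim\min(L,\sigma).\tag{3}$$
Finally, for $0<t\le1$ let $G(t)=\sum_v\mu_v\min(1,\mu_vt)$. Then
$$G(t)\gtrsim\sigma^2\min(t,1/\mu_1),\qquad G(t)\gtrsim kt.\tag{4}$$
The second bound holds because the $\mu_v$ that are at least $1/2$ sum to at least $k/2-2$.

### 1.4. Main results

**Theorem 1.** *Assume that $m/k\to\infty$. The following convergences hold in the finite-dimensional sense.*

*(i) If $\mu_1/k\to0$ and $\mu_i/\sigma\to\theta_i$ for every $i\geq1$, then $\dfrac{\sigma}{Lk}\,T\to\mathcal T_\theta$.*

*(ii) If $\mu_i/k\to p_i$ for every $i\geq1$, with $p_1>0$, then $\dfrac1L\,T\to\mathcal T^{\mathbf p}$.*

**Theorem 2.** *In case (i) of Theorem 1, assume also that $\theta$ is proper, that $(\log m)^2=o(k/\sigma)$, and that*
$$\lim_{R\to\infty}\limsup\ \sigma\int_{R/\sigma}^1\frac{dt}{tG(t)}=0.\tag{T}$$
*Then the convergence holds in distribution for the GHP topology.*

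Condition (T) is the tightness condition of [4], applied to the effective degrees. We do not claim that the extra hypotheses of Theorem 2 are necessary. The next result makes no assumption on $m$ or on the degrees.

**Theorem 3.** *There are deterministic $A>0$ such that $A^{-1}T\to\mathcal T_{\rm Br}$ in distribution for the Gromov–Prokhorov topology if and only if*
$$D_1/\|D\|\to0.\tag{B}$$
*In that case $A\asymp(k+m)/\|D\|$. If $m=O(k)$, then (B) holds and the convergence holds for the GHP topology.*

Every sequence has a subsequence covered by Theorem 1 or by the last assertion of Theorem 3, so the list of limits is complete. Section 2 gives applications and Section 3 contains preliminaries. Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5.

## 2. Applications

### 2.1. The threshold for universality

**Corollary 4.** *If $m=o(k^{3/2})$, then for arbitrary degrees $A^{-1}T\to\mathcal T_{\rm Br}$ in distribution for the GHP topology, with $A$ as in Theorem 3. If $m\ge ck^{3/2}$, the degrees can be chosen so that no rescaling of $T$ converges to $\mathcal T_{\rm Br}$.*

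*Proof.* If $m=o(k^{3/2})$, then $\Lambda\le1+m/k=o(\sqrt k)$, while $\|D\|\ge\sqrt k$. So (B) holds. By Theorem 3 and a subsequence argument, it remains to check the hypotheses of Theorem 2 when $m/k\to\infty$.

By (3), $\mu_1=o(\sqrt k)$ and $k/\sigma\gtrsim k^{1/4}$. Split the integral in (T) at $1/\mu_1$ and at $\max(1,\sigma^2/k)/\mu_1$. Then (4) gives
$$\sigma\int_{R/\sigma}^1\frac{dt}{tG(t)}\lesssim\frac1R+\frac{\mu_1}{\sqrt k}\cdot\frac{1+\log_+(\sigma^2/k)}{\sigma/\sqrt k}=\frac1R+o(1).$$

Conversely, let $m\ge ck^{3/2}$, and take $d_1=\lceil\sqrt k\rceil$ and $d_2=\dots=d_k=2$. Then $\Lambda\gtrsim\sqrt k$, so $D_1\asymp\|D\|$ and (B) fails. ∎

### 2.2. Recovering the labelled limits

Put $\Sigma=\sum_vd_v$ and suppose that $m/(d_1\Sigma)\to\infty$. Then $L/d_1\to\infty$. Uniformly for $r\le d_1$, we have $M(r)\sim Lr$, and the ratios in (6) below are asymptotic to those of a binomial law. Equations (1) then give
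$$\mu_v\sim\frac{kd_v}\Sigma,\qquad L\sim\frac m\Sigma,\qquad \frac{Lk}\sigma\sim\frac m{\big(\sum_vd_v(d_v-1)\big)^{1/2}}.$$
In case (i), the limit and the normalization are thus those of the labelled tree with the same degrees. It also follows that every $\theta$ and every $\mathbf p$ occurs in Theorem 1.

### 2.3. Power-law degrees

Take $d_v=1+\lceil(k/v)^{1/\alpha}\rceil$ with $1<\alpha<2$, and $m=\lfloor k^{1+\beta}\rfloor$ with $\beta>0$. Then
$$\Lambda\asymp k^\beta,\qquad \sigma^2\asymp\|D\|^2\asymp kD_1^{2-\alpha},\qquad G(t)\asymp kt\min(D_1,1/t)^{2-\alpha}.$$
The expression in (T) is $O(R^{1-\alpha})$, and $k/\sigma\gtrsim k^{1-1/\alpha}$. Theorem 2 therefore gives GHP convergence in both of the following cases.

- If $\beta<1/\alpha$, distances are of order $k^{(1+\alpha\beta)/2}$ and the limit is Brownian.
- If $\beta>1/\alpha$, distances are of order $k^{1+\beta-1/\alpha}$ and the limit is $\mathcal T_\theta$ with $\theta_i=i^{-1/\alpha}/\zeta(2/\alpha)^{1/2}$.

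## 3. Preliminaries on labelled trees and automorphisms

### 3.1. Labelled trees

There are $(F-\varepsilon)!/\prod_if_i!$ trees on $\{1,\dots,F\}$ in which vertex $i$ has degree $f_i$, provided that $\sum_if_i=F-\varepsilon$. Let $\tau$ be uniform among them. Let $f_i^\downarrow$ be the decreasing rearrangement of the degrees, and put
$$\sigma_f^2=\sum_if_i(f_i-1),\qquad G^f(t)=\sum_i(f_i-1)^+\min(1,f_it).$$

**Proposition 5** (Blanc-Renaudie [4]). *Suppose that the number of leaves tends to infinity. Equip $\tau$ with a deterministic probability measure on $\{1,\dots,F\}$ whose largest atom tends to $0$.*

*(i) If $f_1^\downarrow/F\to0$ and $f_i^\downarrow/\sigma_f\to\theta_i$ for all $i$, then $(\sigma_f/F)\tau\to\mathcal T_\theta$ in the finite-dimensional sense.*

*(ii) If moreover $\theta$ is proper and (T) holds for $\sigma_f$ and $G^f$, the convergence holds for the GHP topology.*

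*(iii) If $f_i^\downarrow/F\to p_i$ for all $i$, with $p_1>0$, then the subtree spanned by $r$ sampled vertices converges in law, as a finite graph, to the subtree spanned by the first $r$ marked leaves of the $\mathbf p$-tree.*

For rooted trees, (i) is Proposition 2.3 together with Lemma 3.2 of [4], and (ii) is Theorem 1.2 there. That lemma builds the spanned subtree, by the rule of Section 1.2, from the first letters of a uniform word containing $f_i$ copies of each $i$. In case (iii) these letters converge to $I_1,I_2,\dots$, which gives the claim. Deleting a prescribed leaf and rooting at its neighbour reduces the unrooted case to the rooted one.

### 3.2. The fixed subtree

A *branch* at $v$ is a component of $T\setminus\{v\}$ not containing the root. We view it as rooted at the neighbour of $v$.

The *skeleton* of $T$ consists of its branch vertices in Section 4, and of all its non-leaf vertices in Section 5. Let $N$ be its size. The rest of $T$ is made of two kinds of paths. A *stem* joins two consecutive skeleton vertices, or joins the root to the first skeleton vertex, in which case it may be trivial. A *leg* joins a skeleton vertex to a leaf. The *length* of such a path is its number of unary vertices outside the skeleton, so all lengths vanish in Section 5.

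Thus $T$ is encoded by its skeleton, marked with the degrees, the stem lengths, and the multiset of leg lengths at each vertex. Given $T$, let $\pi$ be a uniform automorphism of this marked skeleton. Its fixed vertices form a tree, of size $F$. By the orbit–stabilizer formula,
$$\mathbb P(\pi\text{ fixes }v\text{ and }v'\mid T)\ge N^{-2}\quad\text{for all skeleton vertices }v,v'.\tag{5}$$

At a fixed vertex, $\pi$ permutes the branches that meet the skeleton. A cycle made of $j\ge2$ copies of a tree $\mathsf t$ is a *bundle* $(j,\mathsf t)$. The *decoration* $\delta=(\delta_{j,\mathsf t})$ of the vertex counts its bundles of each kind. Put
$$g(\delta)=\sum_{j,\mathsf t}j\,\delta_{j,\mathsf t},\qquad w(\delta)=\prod_{j,\mathsf t}\frac1{j^{\delta_{j,\mathsf t}}\,\delta_{j,\mathsf t}!}.$$

When $F\ge\varepsilon$, number the fixed vertices in uniformly random order. The *record* of $(T,\pi)$ lists, for the $i$-th fixed vertex, its degree $d(i)$ in $T$, its degree $f_i$ in the fixed tree, its decoration $\delta_i$, and the multiset of its $d(i)-g(\delta_i)-f_i$ leg lengths. It also lists the $F+1-\varepsilon$ stem lengths of the fixed tree, in an order determined by that labelled tree.

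**Lemma 6.** *Let $Z$ be the number of possible values of $T$. A record compatible with $\mathbf n$ and with $\sum_i f_i=F-\varepsilon$ has probability*
$$\frac1Z\,\frac{(F-\varepsilon)!}{F!}\prod_{i=1}^F\frac{w(\delta_i)}{f_i!}.$$
*Given the record, the fixed tree is a uniform labelled tree with degrees $(f_i)$.*

*Proof.* Consider pairs made of a marked skeleton labelled by $\{1,\dots,N\}$ and one of its automorphisms. Every isomorphism class accounts for exactly $N!$ pairs, so a uniform pair yields $(T,\pi)$.

Suppose that $\mathsf t$ has $h$ skeleton vertices and $a$ automorphisms. On $jh$ given labels there are $(jh)!/(j!\,a^j)$ forests of $j$ copies of $\mathsf t$. Each has $(j-1)!\,a^j$ automorphisms permuting the copies cyclically, which makes $(jh)!/j$ bundles. List the fixed vertices by increasing label. The number of pairs with a given record and a given fixed tree is then $\binom NF(N-F)!\prod_iw(\delta_i)$. Multiply by the number of fixed trees and divide by $N!\,Z$. ∎

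If $a_d$ fixed vertices have degree $d$, we may sum over the orderings of the degrees. This replaces $F!$ by $\prod_da_d!$ in the denominator.

### 3.3. Large symmetries are rare

**Lemma 7.** *For a suitable $C$, with probability $1-O(k^{-3})$ we have $F\ge\varepsilon$, and no branch vertex carries two isomorphic branches with more than $C\log k$ branch vertices each.*

*Proof.* The number $c_h$ of unordered rooted trees with $h$ vertices and degrees at most $2$ satisfies $c_h\ge c_{h-1}+c_{h-2}$, so $c_h\ge(3/2)^{h-2}$. Hence any collection of non-leaf vertices, $h$ of which are branch vertices, can be assembled into at least $(3/2)^{h-2}$ rooted trees.

Let $\mathcal B$ be a set of values of $T$ with the following property. Each tree in $\mathcal B$ has a branch vertex $v$ and a family of branches at $v$, containing at least $R$ branch vertices in total. This family can be recovered from the rest of the tree, from $v$, and from a label with at most $k^2$ possible values.

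Replace these branches by leaves. Then replace one of these leaves by any tree assembled from the removed non-leaf vertices. Mark $v$ and the first branch vertex of the new branch. Together with the label, the marked tree determines both the original tree and the new branch. Therefore
$$\mathbb P(T\in\mathcal B)\le k^4(2/3)^{R-2}.$$
This proves the claim about isomorphic branches, the label being a branch vertex of the copy that is kept.

If $F<\varepsilon$, then $T$ is unrooted and there are two possibilities. In the first, $T$ consists of two isomorphic halves. Take for $v$ a branch vertex closest to the centre, and remove the branch containing the other half. It is determined by the rest and by $m$, so we can take $R=k/2$.

In the second, there is a branch vertex $v$ at which every branch containing a branch vertex has an isomorphic copy. Let these branches form classes with multiplicities $e_i\ge2$ and with $h_i$ branch vertices per copy, so that $\sum_ie_ih_i=k-1$. If $\sum_ih_i\ge\sqrt k$, remove one copy from every class. Otherwise some $e_i$ is at least $\sqrt k-1$. We then remove all but one copy from that class, and the label specifies the class and $e_i$. In both cases we can take $R=\sqrt k-2$. ∎

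## 4. Proofs of Theorems 1 and 2

In this section $m/k\to\infty$, and the skeleton consists of the branch vertices.

### 4.1. Preliminary estimates

Put $y=x/L$ and $[r]=(1-u^r)/(1-u)\asymp\min(r,L)$. The ratios
$$b(f):=\frac{(f+1)\,\mathbb P(\xi_r=f+1)}{\mathbb P(\xi_r=f)}=y\,[r-f]\tag{6}$$
decrease with $f$, so $\xi_r$ is log-concave. Increasing all these ratios increases the law stochastically.

A *$u$-partition with $r$ parts* is a multiset $\lambda$ of $r$ nonnegative integers, chosen with probability $(u)_ru^{|\lambda|}$, where $|\lambda|$ is its sum. By conjugation of partitions, $|\lambda|$ has the law of $\sum_{j\le r}jX_j$, where the $X_j$ are independent and $\mathbb P(X_j\ge i)=u^{ij}$.

**Lemma 8.** *For all $u\in[1/2,1)$, $x>0$ and $r\ge1$:*

*(i) $\mu(r)=x\varphi(r-1)/\varphi(r)$, and the size-biased version of $\xi_r$ has the law of $1+\xi_{r-1}$.*

*(ii) We have*
$$\frac{y[r]}{1+y}\le\mu(r)\le y[r],\qquad \frac{\mu(r)}{1+y}\le\operatorname{Var}\xi_r\le\mu(r),\qquad 0\le\mu(r)-\mu(r-1)\le1.$$

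*(iii) $\mathbb Ee^{t\xi_r}\le\exp(\mu(r)(e^t-1))$ for all real $t$.*

*(iv) The sum $\sum_{j\le r}jX_j$ has mean $M(r)\asymp L[r]$ and variance of order $L^2[r]$. The third absolute central moments of its terms sum to $O(L^3[r])$. Moreover $0\le M(r)-M(r-1)\le L$.*

*Proof.* Part (i) is immediate from the definition. By (6), $\mu(r)=\mathbb Eb(\xi_r)$ and $\operatorname{Var}\xi_r=\mu(r)+\operatorname{Cov}(\xi_r,b(\xi_r))$. Since $b$ is decreasing and $y$-Lipschitz, with $b(0)=y[r]$, the first two estimates in (ii) follow. Also $\xi_r$ dominates $\xi_{r-1}$, and (i) gives $\operatorname{Var}\xi_r=\mu(r)(1+\mu(r-1)-\mu(r))$. This yields the third.

For (iii), integrate twice the inequality $\partial\mu(r)/\partial\log x=\operatorname{Var}\xi_r\le\mu(r)$.

For (iv), the mean of $jX_j$ is always at most $L$. For $j\le L$, its mean and standard deviation are of order $L$, and its third moment is $O(L^3)$. For $j>L$, its moment of order $i\le3$ is $O(j^ie^{-j/L})$. ∎

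We now solve (1). For each $u$, the first equation has a unique solution $x(u)$, which is continuous in $u$. Put $S=\sum_v[d_v]\ge3k/2$. Lemma 8(ii) gives $yS/(1+y)\le k$ and $yS\ge k-2$. Hence
$$y\le2,\qquad y\asymp k/S,\qquad \mu_v\asymp y[d_v].$$
Since $\mathbb E[d_v-\xi_{d_v}]=\mu_v/y\asymp[d_v]$, where the brackets are those defined above, the left side of the second equation is of order $LS$. It is $O(k)$ at $u=1/2$ and tends to infinity as $u\to1$. So (1) has a solution, and $LS\asymp m$.

As $S\le kL$, we get $L\to\infty$. Comparison with the equation for $\Lambda$ gives $L\asymp\Lambda$. The rest of (2) follows, because $[d-1]\ge[d]/2$ for $d\ge2$.

### 4.2. Conditioning on the symmetries

The *data* of $(T,\pi)$ are the degrees in $T$ and the decorations of the fixed vertices. Match the fixed vertices with distinct indices $v\le k$ of the same degree. Put $r_v=d_v-g(\delta_v)$ for these indices. Call the other indices *moved*, and set $r_v=f_v=0$ for them. Let $m'$ be the number of unary vertices outside the bundles, and put
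$$W=\sum_{v\text{ moved}}[d_v]+\frac{m-m'}L.$$
Then $\sum_vg(\delta_v)\le k-F\le W$. We call the data *good* if $F\ge\varepsilon$ and
$$W\le W_0:=C_0\big(\sigma^2/L^3+\log k\big),$$
where the constant $C_0$ will be chosen in Lemma 11. By (3) and Lemma 8,
$$W_0=o(k),\qquad W_0\mu_1=o(\sigma^2),\qquad \sum_v|\mu(r_v)-\mu_v|\le3W.\tag{7}$$
All estimates below are uniform over good data.

Given the data, define a product measure $\mathsf P_{u,x}$ as follows. The $f_v$ are independent copies of the $\xi_{r_v}$. Given these, the legs at $v$ form independent $u$-partitions with $r_v-f_v$ parts. The $F+1-\varepsilon$ stems have independent geometric lengths of ratio $u$. Let $U$ be the total length of all these stems and legs.

By Lemma 6, for any choice of parameters, the conditional law of the record given the data is $\mathsf P_{u,x}$ conditioned on
$$\mathcal E=\Big\{\sum_vf_v=F-\varepsilon,\ U=m'\Big\}.$$
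When $\pi$ is the identity, (1) says that both constraints hold in expectation. For other data we adjust the parameters.

**Lemma 9.** *For good data, there are $x'\sim x$ and $u'$ with $\log u'\sim\log u$ such that, under $\mathsf P_{u',x'}$, the variables $\sum_vf_v$ and $U$ have means $F-\varepsilon$ and $m'$. The corresponding function $\mu'$ satisfies $\mu'(r)\sim\mu(r)$ uniformly in $r\ge1$.*

*Proof.* Consider the convex function
$$\Psi(\alpha,\beta)=\log\mathsf E_{u,x}\exp\Big(\alpha\Big(\sum_vf_v-F+\varepsilon\Big)+\beta\,\frac{U-m'}L\Big),\qquad|\alpha|,|\beta|\le\tfrac12.$$
The tilted measure is the product measure with parameters $(ue^{\beta/L},xe^\alpha)$.

We first bound the gradient at $0$ by comparison with (1). Removing a vertex $v$ changes the mean length by $O(L[d_v])$. Lowering some $r_v$ by one changes it by at most $2L$, by Lemma 8 and the monotone coupling of $\xi_r$ and $\xi_{r-1}$. Together with (7), this shows that $\nabla\Psi(0)=O(W)$.

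The Hessian is the covariance matrix of $(\sum_vf_v,U/L)$ under the tilted measure. The tilted values of $L$, $y$ and $[r]$ are comparable to the original ones, and $\sum_v[r_v]=S-O(W)$. So Lemma 8 gives
$$\operatorname{Var}\sum_vf_v\asymp k,\qquad \operatorname{Var}\mathsf E[U\mid f]\lesssim L^2k.\tag{8}$$
The stems alone give $\operatorname{Var}(U\mid f)\gtrsim L^2k$. Therefore, for all real $s,t$,
$$\operatorname{Var}\Big(s\sum_vf_v+\frac{tU}L\Big)\ge ckt^2+k\big((c|s|-C|t|)^+\big)^2\gtrsim k(s^2+t^2).$$
Thus $\Psi$ has a critical point at distance $O(W/k)=o(1)$ from $0$. It defines $(u',x')$.

The new ratios (6) are $1+o(1)$ times the old ones, uniformly. The new law of $\xi_r$ therefore lies stochastically between the laws with parameters $(u,(1\pm o(1))x)$. We conclude with $0\le\partial\log\mu(r)/\partial\log x\le1$. ∎

From now on we write $\mathsf P=\mathsf P_{u',x'}$. For the identity we take $(u',x')=(u,x)$.

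**Lemma 10.** *For good data, $\mathsf P(\mathcal E)\ge k^{-C}/(L\sqrt S)$. In particular $\mathsf P(\,\cdot\mid\mathcal E)\le m^C\,\mathsf P$. If an event $\mathcal A$ depends only on $f$ and on all stems but one, then $\mathsf P(\mathcal A\mid\mathcal E)\le k^C\,\mathsf P(\mathcal A)$.*

*Proof.* Let $X=\sum_vf_v$. Its mean $\bar X=F-\varepsilon$ is an integer, and its variance is at most $k$. If $\mathsf P(X<\bar X)>1/2$, then
$$\tfrac12\le\mathsf E(X-\bar X)^+\le\big(k\,\mathsf P(X>\bar X)\big)^{1/2}.$$
So in all cases $\mathsf P(X\ge\bar X)\ge1/(4k)$, and likewise $\mathsf P(X\le\bar X)\ge1/(4k)$. Also $\mathsf P(|X-\bar X|>3k)\le1/(9k)$. Since $X$ is log-concave, its mass function decreases away from $\bar X$ on at least one side. Hence $\mathsf P(X=\bar X)\ge c/k^2$.

Efron's theorem [8, 11] states that the law of independent log-concave integer variables, conditioned on their sum, increases stochastically with the sum. We can therefore couple $f$ with a vector $f^\circ$ of law $\mathsf P(\cdot\mid X=\bar X)$ so that $\sum_v|f_v-f_v^\circ|=|X-\bar X|$. The map $f\mapsto\mathsf E[U\mid f]$ is $O(L)$-Lipschitz for the $\ell^1$ norm. By (8), with probability at least $1/2$ given $X=\bar X$,
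$$\big|\mathsf E[U\mid f]-m'\big|\le CL\sqrt k.\tag{9}$$

Now fix $f$ with $X=\bar X$. Then $\sum_v[r_v-f_v]\ge S-O(W)-k\gtrsim S$. By Lemma 8(iv), $U$ is a sum of independent variables with total variance of order $L^2S$ and total third moment $O(L^3S)$. The Berry–Esseen theorem approximates its distribution function by a Gaussian one, with error $O(S^{-1/2})$. Since $U$ contains an independent geometric term, we also have
$$\mathsf P(U=j+1\mid f)\ge u'\,\mathsf P(U=j\mid f).\tag{10}$$

Under (9), for a large enough constant $K$, the interval $(m'-KL,m']$ has conditional probability at least $S^{-1/2}$. By (10), $\mathsf P(U=m'\mid f)\ge c/(L\sqrt S)$. This proves the first claim, and the second follows from $LS\asymp m$.

Finally, let $U^-$ be the total length of the legs and of one stem. The same Berry–Esseen bound and (10) hold for $U^-$, so
$$\mathsf P(U^-=j\mid f)\lesssim L^{-1}\,\mathsf P(j\le U^-\le j+L\mid f)\lesssim\frac1{L\sqrt S}.$$
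Hence $\mathsf P(\mathcal A\cap\mathcal E)\lesssim\mathsf P(\mathcal A)/(L\sqrt S)$, which gives the last claim. ∎

### 4.3. The symmetric part is small

**Lemma 11.** *If $C_0$ is large enough, the data are good with probability $1-O(k^{-3})$.*

*Proof.* Consider data with $a_d$ fixed vertices of degree $d$, and with $F\geq\varepsilon$. By Lemma 6, their probability multiplied by $Z$ equals
$$\frac{(F-\varepsilon)!}{\prod_da_d!}\;x^{-(F-\varepsilon)}\,u^{-m'}\,L^{F+1-\varepsilon}\prod_{v\text{ fixed}}w(\delta_v)\varphi(r_v)\ \cdot\ \mathsf P_{u,x}(\mathcal E).$$
Let $p_0$ be the value of the last factor for the identity. For other data we bound this factor by $1$, and then divide by the expression for the identity. We use
$$\frac{(F-\varepsilon)!}{(k-\varepsilon)!}\le\Big(\frac3k\Big)^{k-F},\qquad \frac{n_d!}{a_d!}\le n_d^{\,n_d-a_d},\qquad \frac{\varphi(r_v)}{\varphi(d_v)}\le\Big(\frac{\mu_v}x\Big)^{g(\delta_v)},$$
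together with $\varphi(d)\ge1/(u)_d$ and $x/L=y\le2$. The probability of the data is thus at most
$$p_0^{-1}\prod_{v\text{ fixed}}w(\delta_v)\prod_{j,\mathsf t}\big(\mu_v\chi(\mathsf t)\big)^{j(\delta_v)_{j,\mathsf t}},\qquad \chi(\mathsf t):=\frac{u^{m(\mathsf t)}}L\prod_{d}\frac{6n_d\,(u)_d}k.$$
Here $m(\mathsf t)$ is the number of unary vertices of $\mathsf t$. The last product runs over the degrees of its $h\ge1$ branch vertices, with multiplicity.

Let $W(\mathsf t)$ be the contribution of one copy of $\mathsf t$ to $W$. The first two factors of $(u)_d$ have product at most $2/L^2$, and the factors of index at most $L$ are at most $3/4$. So for some $c>0$,
$$\chi(\mathsf t)\le L^{-1}(C/L^2)^h\,e^{-2cW(\mathsf t)}.$$
On the other hand, there are at most $4^h$ plane skeletons with $h$ vertices. At a vertex of degree $d$, summing over the stem and the legs gives a factor at most $L/(u)_d$. The sum of $\chi(\mathsf t)$ over trees with $h$ branch vertices is therefore at most $L^{-1}(24L)^h$. For $j\ge2$, combining the two bounds gives
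$$\sum_{\mathsf t}\big(\chi(\mathsf t)e^{cW(\mathsf t)}\big)^j\le\sum_{h\ge1}\frac{(24L)^h}L\Big(\frac{(C/L^2)^h}L\Big)^{j-1}\lesssim(C/L^3)^{j-1}.$$

Declare the first $a_d$ indices of each degree $d$ to be the fixed ones, and give the others empty decorations. The decorations determine $(a_d)$, so we may bound the sum over all data by a free sum over $k$ decorations. Since $\mu_v\le2L$, this yields
$$\mathbb E\big[e^{cW};\,F\ge\varepsilon,\ \pi\ne\mathrm{id}\big]\le p_0^{-1}\big(\exp(C\sigma^2/L^3)-1\big).$$
By Lemma 10, $p_0^{-1}\le k^CL^{3/2}$, and $\sigma\lesssim k$. If $L$ exceeds a large enough power of $k$, the right side is $O(k^{-3})$. Otherwise $p_0^{-1}$ is bounded by a power of $k$, and Markov's inequality applies. Lemma 7 handles the event $F<\varepsilon$. ∎

### 4.4. Convergence of finite-dimensional marginals

Let $V$ be the total length of the stems of the fixed tree.

**Lemma 12.** *Given good data, with probability tending to one,*
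$$\sigma_f^2\sim\sigma^2,\qquad \max_v|f_v-\mu_v|=o(\sigma),\qquad G^f\ge cG\ \text{ on }(0,1],\qquad V\sim kL.$$

*Proof.* By Lemma 10, we may work under $\mathsf P$ and discard events of probability $O(e^{-k^c})$ that involve $f$ and all stems but one. Chernoff's bound shows that all stems but one have total length $(1+o(1))kL$. It also shows that each single stem is $o(kL)$. This gives the estimate on $V$.

By Lemma 8(iii), we may assume that $f_v\sim\mu'(r_v)$ for all $v$ with $\mu'(r_v)\ge k^{1/10}$, and that $f_v\le3k^{1/10}$ for all other $v$. By (7), $|\mu(r_v)-\mu_v|\le\min(3W,\mu_1)=o(\sigma)$. This gives the second estimate.

Apply Hoeffding's inequality to the second group of vertices, whose terms in $G^f(t)/t$ are at most $9k^{1/5}$. The truncation has a negligible effect on the means, again by Lemma 8(iii). We obtain, simultaneously for the dyadic $t\in[1/(2k),1]$,
$$G^f(t)=(1+o(1))\,\mathsf EG^f(t)+O(k^{4/5}t).$$
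For $t\le1/k$ we have $G^f(t)=t\sigma_f^2$. By Lemma 8(i), Lemma 9 and (7),
$$\mathsf E\sigma_f^2=\sum_{v:\,r_v\ge2}\mu'(r_v)\mu'(r_v-1)=(1+o(1))\sigma^2+O(W\mu_1)\sim\sigma^2.$$
As $\sigma^2\gtrsim k$, this proves the first estimate.

For $r\ge2$, Lemma 8(i) and Markov's inequality give, with the parameters $(u',x')$,
$$\mathsf E\big[(\xi_r-1)^+\min(1,\xi_rt)\big]=\mu'(r)\mu'(r-1)\,\mathsf E\min\Big(t,\frac1{2+\xi_{r-2}}\Big)\gtrsim\mu(r)\min(1,\mu(r)t).$$
At most $W$ indices have $r_v\le1$. So by (7) and (4),
$$\mathsf EG^f(t)\ge cG(t)-CW\min(1,\mu_1t)\gtrsim G(t).$$
The error $k^{4/5}t$ is negligible by (4). Monotonicity, and linearity for $t\le 1/k$, extend the bound to all $t\in(0,1]$. ∎

*Proof of Theorem 1.* By Lemma 11, $F\sim k$ with high probability. Sampled branch vertices may therefore be taken uniform in the fixed tree. This tree has $G^f(1)+\varepsilon\gtrsim k$ leaves. By Lemmas 6 and 12, Proposition 5 applies to it conditionally on the record, with the same $\theta$ or $\mathbf p$ as in the theorem.

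Given the fixed tree and $V$, its stem lengths form a uniform composition of $V$ into $F+1-\varepsilon$ nonnegative parts. The parts are negatively correlated, and each has mean $(1+o(1))L$ and variance $O(L^2)$. A given path with $j$ edges in the fixed tree thus has length $(1+o(1))Lj+O(L\sqrt j)$ in $T$, in probability.

In case (i), $k/\sigma\to\infty$ by (3), and the result follows from Proposition 5(i). In case (ii), any fixed number of parts, divided by $L$, converge to independent standard exponential variables. The result follows from Proposition 5(iii). ∎

### 4.5. The Gromov–Hausdorff–Prokhorov topology

*Proof of Theorem 2.* By Lemma 12, condition (T) passes to $\sigma_f$ and $G^f$. By Proposition 5(ii), the fixed tree with graph distance multiplied by $\sigma/k$ converges to $\mathcal T_\theta$ for the GHP topology. It remains to compare this tree with $T$.

Fix $\eta>0$. Apply the bound $\mathsf P(\cdot\mid\mathcal E)\le m^C\mathsf P$ and Chernoff's inequality to each of the at most $k^2$ paths of the fixed tree. With high probability, every such path with $j$ edges has length in $T$ within $\eta Lj+C_\eta L\log m$ of $Lj$.

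A $u'$-partition contains the part $j$ with probability at most $u'^{\,j}$, as one sees by replacing this part by $0$. Hence, by Lemmas 10 and 11, with probability $1-O(k^{-3})$ all stems of the fixed tree and all legs at fixed vertices have length at most $CL\log m$. If $T$ has a longer stem or leg anywhere, then by (5) its skeleton endpoints are fixed with conditional probability at least $k^{-2}$. So with probability $1-O(1/k)$, the same bound holds for every stem and leg of $T$.

By Lemma 7, every tree in a bundle then has height $O(L\log m\log k)$. Thus every vertex of $T$ lies within $O(L\log^2m)=o(Lk/\sigma)$ of a fixed vertex. Finally, the uniform measures on the branch vertices and on the fixed vertices differ by $o(1)$ in total variation. Letting $\eta\to0$ completes the proof. ∎

## 5. The Brownian criterion

To prove Theorem 3 we must also handle sequences with $m\le Kk$. A positive fraction of the skeleton may then be moved, and we replace Lemma 11 by a law of large numbers. In Sections 5.1–5.3 we assume $m\le Kk$, and constants may depend on $K$. The skeleton consists of all $N=k+m$ non-leaf vertices.

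### 5.1. A critical law on types

Only degrees $d$ with $n_d>0$ are allowed. A *type* is a triple $\omega=(d,f,\delta)$ with $f+g(\delta)\le d$. Let $\nu(\mathsf t)$, $\nu(\delta)$ and $\nu(\omega)$ be the vectors counting non-leaf vertices by degree in $\mathsf t$, in the bundles of $\delta$, and in these bundles together with the vertex itself. Write $|\nu|$ for the sum of the coordinates.

Call $d$ *rare* if $n_d<N^{3/4}$, and *frequent* otherwise. Let $\rho(\delta)$ be the number of vertices of rare degree in the bundles of $\delta$, and put $\beta=(\log N)/10$.

**Lemma 13.** *There are positive $z=(z_d)$, $y\asymp1$ and $F_*\asymp N$ such that*
$$P(\omega)=\frac{w(\delta)}{f!}\,z^{\nu(\omega)}y^{f-1}$$
*is a probability with $Ef=1$ and $E\nu(\omega)=\mathbf n/F_*$. The degree $d$ has probability $P_d\asymp n_d/N$. Uniformly in $d$ and $d'$,*
$$E\big[e^{c(f+|\nu(\omega)|)}\mid d\big]\le C,\qquad E[\nu_{d'}(\delta)\mid d]\le\frac{Cn_{d'}}N,\qquad E\big[e^{\beta\rho}\mid d\big]\le1+CN^{-1/20}.$$
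*Also $P(f=j,\ \delta=0\mid d)\ge c$ for $j\le\min(d,2)$.*

*Proof.* Let $\Phi(z,y)$ be the total mass of $P$, and let $B(z)=\sum_{\mathsf t}z^{\nu(\mathsf t)}$, summed over rooted trees with at least one non-leaf vertex. If $\Phi\le1$, then Lemma 6 and the cyclic lemma identify $B(z)/y$ with the probability that a possibly defective Galton–Watson tree with type law $P$ is finite. So $B(z)\le y$.

We maximize $\sum_dn_d\log z_d$ subject to $\Phi\le1$. Writing $z^j$ for the coordinatewise power, we have
$$\Phi(z,y)\le y^{-1}\Big(\sum_dz_d\Big)\exp\Big(y+\sum_{j\ge2}B(z^j)/j\Big).$$
For $z_d=n_d/(20N)$, comparison with plane trees gives $B(z^j)\le20^{-j}/(1-4\cdot20^{-j})$. So this point is feasible with $y=1$.

Keeping only undecorated types shows that every feasible point satisfies
$$(1+1/y)\sum_dz_d+\frac y2\sum_{d\ge2}z_d\le1.$$
If the point is at least as good as the one above, Jensen's inequality gives
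$$-N\log20\le\sum_dn_d\log\frac{Nz_d}{n_d}\le\min\Big(N\log y,\ N+k\log\frac{2N}{ky}\Big).$$
Thus $y\asymp1$ and $\sum_dz_d\le y/(1+y)\le\vartheta$ for a constant $\vartheta<1$. These points form a compact set by Fatou's lemma, so a maximizer exists. At the maximizer,
$$z^{j\nu(\mathsf t)}\le z^{\nu(\mathsf t)}\,\vartheta^{(j-1)|\nu(\mathsf t)|},\qquad \sum_{\mathsf t}z^{\nu(\mathsf t)}\le y.\tag{11}$$
In particular $\Phi$ is smooth near it, and $\Phi=1$ there. Lagrange's conditions give $Ef=1$ and $E\nu=\mathbf n/F_*$ for some $F_*>0$.

Given $d$, the variables $f$ and $\delta_{j,\mathsf t}$ are independent Poisson variables with means $y$ and $z^{j\nu(\mathsf t)}/j$, conditioned on $f+g(\delta)\le d$. By (11) the total mean is bounded, so this event has probability at least $c$. This gives $P_d\asymp z_d$, the last assertion of the lemma, and the first exponential moment. Hence $F_*=N/E|\nu|\asymp N$.

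If $\mathsf t$ contains a vertex of degree $d'$, one factor $\vartheta$ in (11) can be replaced by $z_{d'}$. So $E[\nu_{d'}(\delta)\mid d]\le Cz_{d'}$, and $n_d=F_*E\nu_d\asymp Nz_d$.

Finally, $z_de^{2\beta}\le CN^{-1/20}$ for rare $d$. If $\mathsf t$ has $i\ge1$ vertices of rare degree, then
$$e^{\beta ji}z^{j\nu(\mathsf t)}\le z^{\nu(\mathsf t)}\,(CN^{-1/20})^{(j-1)i}\,\vartheta^{(j-1)(|\nu(\mathsf t)|-i)}.$$
Summing over $j\geq2$ and these $\mathsf t$ gives $O(N^{-1/20})$, which yields the bound on $E[e^{\beta\rho}\mid d]$. ∎

### 5.2. A law of large numbers

Let $\omega_1,\dots,\omega_F$ be the types of the fixed vertices.

**Lemma 14.** *For every $\zeta>0$ there is $c>0$ such that, for large $N$ and every function $\psi$ with $|\psi(\omega)|\le f+|\nu(\omega)|$,*
$$\mathbb P\Big(F\ge\varepsilon,\ \Big|\sum_{i}\psi(\omega_i)-F\,E\psi\Big|>\zeta N\Big)\le e^{-cN}.$$

*Proof.* For a vector $a\le\mathbf n$ with sum $F$, let $\mathsf P_a$ be the law of independent types, $a_d$ of which have law $P(\cdot\mid d)$. Let $\mathcal E_a$ be the event that $\sum_i\nu(\omega_i)=\mathbf n$ and $\sum_if_i=F-\varepsilon$. By Lemma 6, the probability that the fixed vertices have degree counts $a$ and that their types satisfy $\mathcal A$ is
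$$\frac{z^{-\mathbf n}y^\varepsilon}Z\,\frac{(F-\varepsilon)!}{F!}\,Q(a)\,\mathsf P_a(\mathcal E_a\cap\mathcal A),\qquad Q(a)=F!\prod_d\frac{P_d^{a_d}}{a_d!}.\tag{12}$$

The function $s(j)=\log(j!\,e^jj^{-j})$ is increasing, $1$-Lipschitz and $O(\log(j+1))$. Put
$$J(a)=\sum_da_d\log\frac{a_d}{FP_d}\ge0,\qquad s_0=\sum_ds(n_d),\qquad b(a)=\sum_{d\text{ rare}}(n_d-a_d).$$
We have $\log Q(a)=s(F)-\sum_ds(a_d)-J(a)$, and there are at most $N^{1/4}$ frequent degrees. Hence
$$e^{-s_0-J(a)}\le Q(a)\le e^{-s_0-J(a)+b(a)+o(N)}.\tag{13}$$

*A lower bound on $Z$.* Put $\eta=N^{-1/40}$ and $\bar a_d=F_*P_d\asymp n_d$. Let $a^0_d=n_d$ for rare $d$, and $a^0_d=\lfloor(1-\eta)\bar a_d\rfloor$ for frequent $d$. By Lemma 13,
$$\sum_{d\text{ rare}}(n_d-\bar a_d)=F_*E\rho=O(\eta^2N).$$
Sample from $\mathsf P_{a^0}$, conditioned on all the $\rho(\delta_i)$ being zero. This event has probability $e^{-O(\eta^2N)}$, and the types remain independent.

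For frequent $d$, the mean of $\sum_i\nu_d(\delta_i)$ is at most $n_d-\bar a_d+C\eta^2n_d$, and its variance is $O(N)$. The available margin is of order $\eta n_d\ge N^{29/40}$. By Chebyshev's inequality and a union bound, $\sum_i\nu(\omega_i)\le\mathbf n$ with high probability.

The conditioning changes the mean of each $f_i$ and each $|\nu(\omega_i)|$ by $O(\eta)$, by the Cauchy–Schwarz inequality. So with high probability we also have
$$N-\sum_i|\nu(\omega_i)|=O(\eta N),\qquad \sum_i(f_i-1)=O(\eta N),$$
and at least $cN$ types are of the form $(d,1,0)$ with $d\ge2$.

Add the missing vertices with types $(d,1,0)$. Then change $O(\eta N)$ types $(d,1,0)$ with $d\ge2$ into $(d,0,0)$ or $(d,2,0)$, so that $\sum_i(f_i-1)=-\varepsilon$. The resulting list lies in $\mathcal E_a$ for some $a$ with $\sum_d|a_d-\bar a_d|=O(\eta N)$. Since $a_d\le C\bar a_d$, this implies $J(a)=O(\eta N)$.

The procedure multiplies probabilities by at least $e^{-O(\eta N)}$, and it is at most $N^{O(\eta N)}$-to-one. So the sum of $\mathsf P_a(\mathcal E_a)$ over such $a$ is at least $e^{-o(N)}$. By (12) and (13),
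$$Z\ge z^{-\mathbf n}e^{-s_0-o(N)}.$$

*The upper bound.* Let $\mathcal A$ be the deviation event in the statement. On $\mathcal E_a$ we have $\sum_i\rho(\delta_i)=b(a)$. By Lemma 13 and the Cauchy–Schwarz inequality,
$$\mathsf P_a(\mathcal E_a\cap\mathcal A)\le e^{-\beta b(a)/2+o(N)}\,\mathsf P_a(\mathcal A)^{1/2}.$$
Moreover,
$$\sum_{a\le\mathbf n}e^{(1-\beta/2)b(a)}\le(N+1)^{N^{1/4}}\big(1-e^{1-\beta/2}\big)^{-N}=e^{o(N)}.$$
The probability to be estimated is therefore at most $e^{o(N)}\max_ae^{-J(a)}\mathsf P_a(\mathcal A)^{1/2}$.

By Pinsker's inequality, the $\mathsf P_a$-mean of $\sum_i\psi(\omega_i)$ is within $C\sqrt{NJ(a)}$ of $F\,E\psi$. So either $J(a)\ge cN$, or Bernstein's inequality gives $\mathsf P_a(\mathcal A)\le e^{-cN}$. ∎

### 5.3. The limit when $m=O(k)$

**Proposition 15.** *If $m\le Kk$, then $A^{-1}T\to\mathcal T_{\rm Br}$ in distribution for the GHP topology, where $A^2=F_*/E[f(f-1)]\asymp k$.*

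*Proof.* Lemma 14 with $\psi=|\nu|$ gives $F\sim F_*$ in probability. With $\psi=|\nu|\mathbf 1_{\{|\nu|>R\}}$ and $R$ large, it gives $\max_i|\nu(\omega_i)|=o(N)$.

Put $r_i=d(i)-g(\delta_i)$. By Lemma 13, there is a constant $R$ such that $E\min(d-g(\delta),R)\ge1+c$. So by Lemmas 7 and 14, with probability $1-O(k^{-3})$,
$$F\asymp N,\qquad \#\{i:f_i=2\}\ge cN,\qquad \sum_i\min(r_i,R)\ge(1+c)F.\tag{14}$$

Condition on degrees and decorations satisfying the first and last of these properties. Then $(f_i)$ has weight $\prod_i\mathbf 1_{\{f_i\le r_i\}}/f_i!$ on the set $\{\sum_if_i=F-\varepsilon\}$. In every such configuration, at least $cF/R$ indices have $f_i<r_i$. Transferring one unit from a given index $i$ to any other such index gives
$$(cF/R-1)(j+1)\,\mathbb P(f_i=j+1)\le F\,\mathbb P(f_i=j).$$
Thus $\mathbb P(f_i=j)\le C^j/j!$, and $\sum_if_i^3=O(N)$ in probability. Lemma 14, applied to truncations of $f(f-1)$, now gives $\sigma_f^2\sim F_*E[f(f-1)]\asymp N$. We also have $\max_if_i=o(\sigma_f)$ and $G^f(t)\ge cNt$.

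Give the $i$-th fixed vertex a mass equal to the number of branch vertices counted by $\nu(\omega_i)$, divided by $k$. By Proposition 5(ii), the fixed tree with this measure and with distances divided by $A$ converges to $\mathcal T_{\rm Br}$.

It remains to bound the heights of the bundles. Given $(f_i)$, the numbers of vertices with $f_i=1$ along the edges of the reduced fixed tree form a uniform composition. Under (14), a given part exceeds $j$ with probability at most $(1-c)^j$. So with probability $1-O(k^{-3})$, the fixed tree has no path of $C\log N$ such vertices. By (5), with high probability $T$ has no path of $C\log N+2$ unary vertices. By Lemma 7, all bundles then have height $O(\log^2N)=o(A)$. ∎

### 5.4. Proof of Theorem 3

Let $A$ be a median of the distance between two independent uniform branch vertices of $T$, divided by the corresponding median for $\mathcal T_{\rm Br}$. Along any subsequence, any normalization giving convergence to $\mathcal T_{\rm Br}$ is asymptotic to $A$. It therefore suffices to argue along subsequences on which either $m=O(k)$ or $m/k\to\infty$.

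If $m=O(k)$, then $\Lambda=O(1)$ and $\|D\|\asymp\sqrt k$. So (B) holds, and Proposition 15 gives the result.

If $m/k\to\infty$, then $\mu_1/\sigma\asymp D_1/\|D\|$ by (2). Under (B), Theorem 1(i) applies with $\theta_0=1$, and $A\sim Lk/\sigma\asymp m/\|D\|$.

Suppose now that (B) fails. Along a subsequence, Theorem 1 gives convergence to $\mathcal T_\theta$ with $\theta_1>0$, or to some $\mathcal T^{\mathbf p}$. In either tree, with positive probability the first four marked leaves lie in four different components of the complement of one point. This happens when $Z_1=Z_2=Z_3=E_1$, or when $I_1=\dots=I_5=1$. Their mutual distances then satisfy
$$d_{12}+d_{34}=d_{13}+d_{24}=d_{14}+d_{23}.$$
This event has probability zero in $\mathcal T_{\rm Br}$, so the limit is not a multiple of $\mathcal T_{\rm Br}$. Distances between marked leaves are almost surely positive and finite in all these trees. By convergence of types, no other normalization can give $\mathcal T_{\rm Br}$. ∎
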